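# Surplus-Guaranteed Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** How much competition does a seller of $M$ items need in order to collect nearly all the surplus, when bidders have arbitrary combinatorial valuations? We measure competition by the *$k$-th surplus*, the efficient surplus that survives the removal of any $k-1$ bidders. The threshold is $k=\exp(\tilde\Theta(\sqrt M))$. Above it, a Vickrey auction among a randomly thinned set of bidders earns a $1-\epsilon$ share of the $k$-th surplus in expectation at every valuation profile. This auction is truthful and needs neither a prior nor a menu. Below the threshold, no mechanism guarantees a constant share, even with a known prior and Bayesian incentives. The same threshold governs surplus extraction when the correlation among bidders is unknown.

## 1 Introduction

A seller of one item can leave pricing to competition. If the surplus would barely fall without the strongest bidder, a second-price auction collects almost all of it. With several items and complementarities, this reasoning fails. Suppose two bidders each value a different single item at 1, and many others value the pair at 1. The Vickrey auction then raises nothing, however many bidders want the pair (Ausubel and Milgrom, 2006).

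He, Li and Zhong (2024) restore a guarantee with a combinatorial ascending auction, CASA. Given a menu $\mathcal M$ of bundles, it earns at least the revenue from pricing each bundle at its $(|\mathcal M|+1)$-th highest value. With all bundles on the menu, this rank is about $2^M$, and their bound on the worst-case surplus left uncollected becomes small only beyond $4^M$ bidders. They close with two difficulties: the guarantee needs very thick markets, and no truthful version of CASA is known.

Behind both lies a question about all auctions. How thick must a combinatorial market be before competition delivers the surplus to the seller? This paper answers it.

Our measure of thickness is the **$k$-th surplus** $W^k$: the efficient surplus that remains after an adversary removes $k-1$ bidders. With one item, it is the $k$-th highest value. With many items, it is at least the rank guarantee of He, Li and Zhong at rank $k+M-1$, for every menu. It also counts competition between bidders who want different but overlapping bundles.

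We study the *Thinned Vickrey Auction* (TVA), which has two steps:

1. Draw a number $z$ uniformly from a long interval, and admit each bidder independently with probability $1/z$.
2. Run the Vickrey auction among the admitted bidders.

Our findings are as follows.

- **Sufficiency.** TVA earns at least $(1-\epsilon)W^k$ in expectation at every valuation profile, with $k=e^{O(\sqrt M\ln M)}$ for fixed $\epsilon$ (Theorem 1). A variant earns this amount with probability $1-\epsilon$.
- **Necessity.** For every share $\alpha>0$ there is $c>0$ such that no mechanism guarantees $\alpha W^k$ when $k\le e^{c\sqrt M}$ and $M$ is large (Theorem 2). This holds even for single-minded bidders with known bundles and independent values.
- **The exponent.** For shares close to one, the logarithm of the critical rank is $\sqrt{M\ln M}$, up to a factor of order $\sqrt{\ln\ln M}$ (Theorem 3).
- **Distributional robustness.** In the ambiguity model of He, Li and Zhong, TVA earns nearly the worst-case full surplus at all but $e^{O(\sqrt M\ln M)}$ market sizes. No mechanism can bring this count below $e^{\Omega(\sqrt M)}$ (Theorem 4).

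Table 1 summarizes the transition. Up to a constant factor, $e^{M^{0.49}}$ rivals guarantee no larger a share than one rival does, while $e^{M^{0.51}}$ rivals guarantee nearly everything.

| Rank | Best guaranteed share of $W^k$ | Source |
|---|---|---|
| $k=2$ | $\Theta(1/\ln M)$ | Micali and Valiant (2008) |
| $2\le k\le e^{M^a}$, fixed $a<1/2$ | $\Theta(1/\ln M)$ | Theorem 2 and the first row |
| $k\ge e^{M^a}$, fixed $a>1/2$ | $1-o(1)$ | Theorem 1 |

*Table 1: Revenue and market thickness.*

The comparison with CASA involves a trade-off. CASA is deterministic and meets its benchmark exactly. TVA randomizes and gives up a share $\epsilon$. In return it has dominant strategies, a stronger benchmark and a subexponential rank.

Section 2 introduces TVA and proves its guarantee. Section 3 locates the threshold. Section 4 treats distributional uncertainty.

### 1.1 Related literature

**Prior-free revenue in combinatorial auctions.** Apart from He, Li and Zhong (2024), the closest work is Micali and Valiant (2008). Their benchmark is $W^2$, and they show that the best truthful share of it is inverse logarithmic. We use their auction as a component in Theorem 3. Goel, Khani and Paes Leme (2015) prove related bounds against the minimum core revenue. We know of no earlier result that identifies when the logarithmic loss disappears.

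**Sampling and exclusion.** Random sampling auctions use excluded bidders to learn prices (Goldberg et al., 2006; Balcan et al., 2008), whereas TVA ignores them. Chawla, Fu and Karlin (2014) put a random admission phase before a Vickrey auction with reserves, and obtain constant approximations for interdependent values under matroid constraints. It is well known that dropping bidders can raise Vickrey revenue (Ausubel and Milgrom, 2006; Rastegari, Condon and Leyton-Brown, 2011). We show that dropping them blindly is enough.

**Competition and robustness.** Following Bulow and Klemperer (1996), a large literature counts the extra bidders that a simple auction needs; see Eden et al. (2017), Beyhaghi et al. (2025) and Babaioff, Feng and Luo (2026). It assumes independent bidders with structured valuations. Monderer and Tennenholtz (2005) prove asymptotic optimality of the Vickrey auction with symmetric independent bidders. Our guarantee holds profile by profile, so it also covers the correlation uncertainty studied by Carroll (2017) and He and Li (2022).

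**Techniques.** The derivative formula in Lemma 1 is standard for multilinear extensions (Owen, 1972). Separating bundles at size about $\sqrt M$ is familiar from welfare approximation, where the same scale appears (Lehmann, O'Callaghan and Shoham, 2002). Repeatedly removing optimal solutions is familiar from stochastic packing (Dughmi, Kalayci and Patel, 2023). Our lower bounds embed the free-rider problem of Mailath and Postlewaite (1990) in a competitive market. They use random partitions, as in Nisan (2002), and the induced matchings of Fischer et al. (2002), which Goel, Kapralov and Khanna (2012) used to rule out sparse matching covers.

## 2 TVA and the surplus guarantee

### 2.1 The auction environment

A seller offers a set $S$ of $M\ge2$ items to bidders $\mathcal N=\{1,\dots,N\}$ with quasilinear utility. Bidder $n$ values bundle $b\subseteq S$ at $v^n_b\ge0$, with $v^n_\emptyset=0$. Valuations are otherwise unrestricted. An allocation gives the bidders pairwise disjoint bundles and may leave items unsold. Its *winners* are the bidders with nonempty bundles, so there are at most $M$ of them.

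For $A\subseteq\mathcal N$, let $W(A)$ be the largest total value of an allocation to $A$. We suppress the valuation profile from the notation.

**Definition 1.** The *$k$-th surplus* is $\displaystyle W^k=\min_{|D|<k}W(\mathcal N\setminus D)$.

The rank guarantee of He, Li and Zhong is $R^k_{\mathcal M}=\max\sum_b v_b^{(k)}$. Here $v_b^{(k)}$ is the $k$-th highest value of $b$, and the maximum is over collections of disjoint bundles from $\mathcal M$. Whenever $N\ge k+M-1$,
$$W^k\ge R^{k+M-1}_{\mathcal M}\qquad\text{for every menu }\mathcal M .$$
Indeed, after $k-1$ removals each bundle $b$ still has $M$ bidders who value it at $v_b^{(k+M-1)}$ or more. So the bundles of any feasible collection can go to distinct such bidders.

We call an auction *truthful* if it is a lottery over deterministic mechanisms in which truthful reporting is dominant and gives a nonnegative payoff.

In the Vickrey auction among $A$, the allocation is efficient for $A$, payments are nonnegative, and bidder $n\in A$ has payoff $u_n(A)=W(A)-W(A\setminus\{n\})$. With $U(A)=\sum_{n\in A}u_n(A)$, the revenue is $W(A)-U(A)$.

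### 2.2 The Thinned Vickrey Auction

Let $A_q$ be a random set that contains each bidder independently with probability $q$. TVA has one parameter $\theta\in(0,1)$.

1. **Admission.** Draw $z$ uniformly from $[1,1/\theta]$, and admit the bidders in $A_{1/z}$.
2. **Allocation.** Run the Vickrey auction among them. All other bidders receive nothing and pay nothing.

Admission does not depend on reports, so TVA is truthful. Let $\mathrm{Rev}_\theta$ be its revenue at a given profile, averaged over its own randomization.

### 2.3 The surplus guarantee of TVA

The argument has two parts. First, the bidders' Vickrey payoffs add up to a derivative of the expected surplus with respect to the admission rate. Averaging over rates therefore turns revenue into the surplus of a small random sample. Second, in a thick market a small sample still contains a good allocation.

**Lemma 1.** *Let $f(q)=\mathbb E\,W(A_q)$. At every valuation profile,*
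$$\mathrm{Rev}_\theta=\frac{f(\theta)-\theta f(1)}{1-\theta}. \tag{1}$$
*If $D$ is the set of winners of an efficient allocation to $\mathcal N$, then*
$$\mathrm{Rev}_\theta\ge(1-M\theta)\,\mathbb E\,W(A_\theta\setminus D). \tag{2}$$

**Proof.** For any set function $\phi$, the expectation of $\phi$ is multilinear in the individual admission probabilities. Its partial derivative for bidder $n$ is $\mathbb E[\phi(A_q\cup\{n\})-\phi(A_q\setminus\{n\})]$. Hence
$$q\,\frac{d}{dq}\mathbb E\,\phi(A_q)=\mathbb E\sum_{n\in A_q}\big[\phi(A_q)-\phi(A_q\setminus\{n\})\big]. \tag{3}$$
Taking $\phi=W$ shows that the expected Vickrey revenue on $A_q$ is $f(q)-qf'(q)$. At $q=1/z$ this equals $\frac{d}{dz}[zf(1/z)]$. Its average over $[1,1/\theta]$ is
$$\frac{f(\theta)/\theta-f(1)}{1/\theta-1},$$
which is (1).

Let $b_n$ be the bundle of $n\in D$ in the efficient allocation. For every $A$,
$$W(A)\ge\sum_{n\in A\cap D}v^n_{b_n}+\mathbf 1\{A\cap D=\emptyset\}\,W(A\setminus D),$$
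because at most one of the two terms is nonzero and each is at most $W(A)$. Taking expectations gives
$$f(\theta)\ge\theta f(1)+(1-\theta)^M\,\mathbb E\,W(A_\theta\setminus D).$$
Substituting into (1) proves (2). ∎

Inequality (2) holds however large the winners' values are. It remains to bound the surplus of the sample.

Thinning can destroy an allocation because its winners are needed together. We repair small and large bundles differently. There are few small bundles, so we can set aside replacement bidders for each. An allocation contains few large bundles, so among many competing allocations one keeps all its large winners by chance. Balancing the two costs produces the exponent $\sqrt M$.

For $\theta,\delta\in(0,1)$, define
$$\lambda=\ln\frac{2M}{\delta},\qquad \kappa(\theta,\delta)=\frac{4M\lambda}{\theta}\,\exp\sqrt{M\ln M\,\ln(1/\theta)} .$$

**Lemma 2.** *Let $|D|\le M$ and $q\ge\theta$. Then $\Pr[W(A_q\setminus D)\ge W^k]\ge1-\delta$ under either of the following conditions.*

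*(a) There are a set $\mathcal C$ of nonempty bundles and an integer $w\ge0$ such that every set of bidders has an efficient allocation with at most $w$ nonempty bundles outside $\mathcal C$, and*
$$k\ge M+2\lambda|\mathcal C|/\theta+2\lambda M\theta^{-w}.$$

*(b) $k\ge\kappa(\theta,\delta)$.*

**Proof.** (a) We may assume $W^k>0$, so that $N\ge k$. Let $L=\lceil\lambda/\theta\rceil$ and $K=\lceil\lambda\theta^{-w}\rceil$. Since $\lambda>1$, we have $M+L|\mathcal C|+MK\le k$.

Remove $D$. For each $b\in\mathcal C$ in turn, remove the $L$ remaining bidders with the highest values for $b$, and call them the *stand-ins* for $b$. Then repeat the following $K$ times: take an efficient allocation to the remaining bidders as in (a), call its winners a *team*, and remove them.

Fewer than $k$ bidders have been removed when any team is formed. So each team's allocation is worth at least $W^k$. Moreover, each stand-in for $b$ values $b$ at least as much as any team member does.

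Say that a team *survives* if all its members with bundles outside $\mathcal C$ lie in $A_q$. Teams survive independently, each with probability at least $\theta^w$. So none survives with probability at most $e^{-K\theta^w}\le\delta/2$.

Condition on which team members lie in $A_q$, and take the first surviving team. It uses at most $M$ bundles from $\mathcal C$, all distinct. The probability that one of them has no stand-in in $A_q$ is at most $Me^{-\theta L}\le\delta/2$. Otherwise, give each of these bundles to an admitted stand-in and leave the other bundles with their holders. This is an allocation to $A_q\setminus D$ worth at least $W^k$.

(b) Let $Y=\sqrt{M\ln M\ln(1/\theta)}$ and $s=\lfloor Y/\ln M\rfloor$. Let $\mathcal C$ consist of the nonempty bundles with at most $s$ items. Every allocation has at most $w=\lfloor M/(s+1)\rfloor$ other nonempty bundles. We have $|\mathcal C|\le M^s\le e^Y$ and
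$$w\ln(1/\theta)\le \frac{M\ln M\ln(1/\theta)}{Y}=Y .$$
The bound required in (a) is therefore at most $4M\lambda e^Y/\theta$. ∎

**Theorem 1.** *Let $\epsilon\in(0,1)$ and $\theta=\epsilon/(2M)$. For every number of bidders and every valuation profile,*
$$\mathrm{Rev}_\theta\ge(1-\epsilon)\,W^k\qquad\text{whenever}\qquad k\ge\frac{8M^2}{\epsilon}\,\ln\frac{4M}{\epsilon}\;\exp\sqrt{M\ln M\,\ln\frac{2M}{\epsilon}} .$$

**Proof.** The bound on $k$ is $\kappa(\theta,\epsilon/2)$. By (2) and Lemma 2(b), $\mathrm{Rev}_\theta\ge(1-\epsilon/2)^2W^k$. ∎

### 2.4 Discussions

**Realized revenue.** A seller may want the guarantee to hold in almost every run of the auction. A different admission rate and a small reserve price achieve this at the same order of thickness.

**Proposition 1.** *For every $\epsilon\in(0,1)$ there is a constant $C$ with the following property. For every $M$, some truthful auction earns at least $(1-\epsilon)W^k$ with probability at least $1-\epsilon$, at every valuation profile and for all $k\ge e^{C\sqrt M\ln M}$.*

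**Proof.** See Appendix A.1. ∎

**Simple preferences without menu design.** Using Lemma 2(a) in the proof of Theorem 1, the same auction earns $(1-\epsilon)W^k$ at much lower ranks when preferences are simple. The seller need not know which case applies. For fixed $\epsilon$, $s$ and $w$:

- If no bidder gains from more than $s$ items, then $k=O(M^{s+1}\ln M)$ suffices.
- If every valuable bundle has at least $M/w$ items, then $k=O(M^{w+1})$ suffices.
- If every set of bidders has an efficient allocation within one menu $\mathcal M$, then $k=O(|\mathcal M|M\ln M)$ suffices.

**Thin markets.** At any rank $k\ge2$, the following known guarantee is available. Appendix A.2 gives a short proof for completeness.

**Proposition 2** (Micali and Valiant, 2008, with a weaker constant). *Some truthful auction has expected revenue at least $W^2/(4\ln 2M)$ at every valuation profile.*

## 3 The thickness threshold

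Could a different auction succeed with far less competition? We show that none can.

**Definition 2.** Let $\rho(M,k)$ be the supremum of the shares $\alpha$ such that, for every $N$, some truthful auction has expected revenue at least $\alpha W^k$ at every profile. The *critical rank* $k_\alpha(M)$ is the least $k$ with $\rho(M,k)\ge\alpha$.

Our lower bounds cover more than truthful auctions. Given a prior, a *Bayesian mechanism* is any possibly randomized mechanism that is Bayesian incentive compatible and interim individually rational. By the revelation principle, this includes every equilibrium of every auction in which bidders can abstain.

The idea is to let many teams compete, each needing many members to use all the items. Information rents prevent the seller from collecting a team's total value. She can do better only by finding an exceptionally strong team or by combining strong bidders from different teams. Large teams rule out the first option, and large bundles rule out the second. With $M$ items, both can have size about $\sqrt M$.

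Let $E_H$ be the distribution on $[1,H]$ with $\Pr[x\ge t]=1/t$. It has an atom of mass $1/H$ at $H$, and mean $\mu=1+\ln H$. Consider a bidder with valuation $v_b=x\chi_b$, where $\chi_b\in\{0,1\}$. Call her *high* if $x=H$, and *served* if her bundle has $\chi_b=1$. The next lemma is the standard calculation of Myerson (1981).

**Lemma 3.** *Suppose $x\sim E_H$ is independent of $\chi$ and the other bidders' valuations, taken jointly. In any Bayesian mechanism, this bidder's expected payment is at most $H\Pr[\text{she is high and served}]$.*

**Proof.** Condition on $\chi$, and let $y(t)$ be her probability of being served when $x=t$. By the envelope formula and individual rationality, her payoff at $t$ is at least $\int_1^t y$. So her expected payoff is at least $\int_1^H y(t)\,dt/t$. The expected value she receives is $\int_1^H y(t)\,dt/t+y(H)$. Her expected payment is the difference, which is at most $y(H)$. ∎

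Given a number $K$ of teams, set
$$\ell=\lceil\ln(KM)\rceil,\qquad H=\Big\lfloor\frac{\sqrt M}{13\ell}\Big\rfloor,\qquad r=24H\ell,\qquad h=48\ell. \tag{4}$$

**Lemma 4.** *If $H\ge2$, there are $K$ partitions of $S$, each into $r$ nonempty cells, with the following property. Any collection of pairwise disjoint cells with at most $h$ cells from each partition has fewer than $3h$ members.*

**Proof.** Note that $\sqrt M\ge26\ell$ and $r\le2\sqrt M\le M$. In each partition, put each item in a uniformly random cell, all independently. Some cell is empty with probability at most $Kre^{-M/r}\le e^{-12\ell}$.

Fix $3h$ cell labels, at most $h$ from each partition. Divide the partitions into two classes that each contribute at least $h$ of these labels. To do so, add partitions to the first class until its count reaches $h$, at which point the count is below $2h$.

A given item lies in a chosen cell from the first class with probability at least $1-e^{-h/r}=1-e^{-2/H}\ge1/H$. The same holds independently for the second class. So the chosen cells are pairwise disjoint with probability at most
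$$(1-H^{-2})^M\le e^{-169\ell^2}.$$
There are at most $(Kr)^{3h}\le e^{144\ell^2}$ choices of labels. The total failure probability is at most $e^{-12\ell}+e^{-25\ell^2}<1$. ∎

**Theorem 2.** *Let $H=\big\lfloor\sqrt M/(13\lceil\ln kM\rceil)\big\rfloor\ge2$. There is a market of single-minded bidders, with known bundles and i.i.d. values, in which every Bayesian mechanism has expected revenue at most*
$$\frac{16}{1+\ln H}\;\mathbb E\,W^k .$$
*In particular, $\rho(M,k)\le16/(1+\ln H)$.*

**Proof.** Apply Lemma 4 with $K=k$. Create one bidder for each cell, and call the $r$ bidders of a partition a team. Each bidder draws $x\sim E_H$ independently. She values a bundle at $x$ if it contains her cell, and at zero otherwise.

*Revenue.* The number of high bidders in a team has mean $r/H=h/2$. By the Chernoff bound, it exceeds $h$ with probability at most $e^{-8\ell}$. If no team exceeds $h$, Lemma 4 shows that fewer than $3h$ high bidders can be served. In any case at most $M$ bidders are served. By Lemma 3, expected revenue is at most
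$$H\big(3h+MKe^{-8\ell}\big)\le6r+H\le7r. \tag{5}$$

*Surplus.* Removing fewer than $k$ bidders leaves some team intact, and an intact team can be served in full. So $W^k$ is at least the smallest total value of a team. A team's total divided by $H$ is a sum of independent variables in $[0,1]$, with mean $24\ell\mu$. By the Chernoff bound, the total is below $r\mu/2$ with probability at most $e^{-3\ell}$. Since $Ke^{-3\ell}\le1/8$, we get $\mathbb E\,W^k\ge7r\mu/16$. Comparing with (5) proves the theorem. ∎

**Corollary 1.** *For every fixed $\alpha\in(0,1)$,*
$$\Omega(\sqrt M)\le\ln k_\alpha(M)\le O(\sqrt M\ln M).$$
*For fixed $a>0$ and $k=\lceil e^{M^a}\rceil$, we have $\rho(M,k)=\Theta(1/\ln M)$ if $a<1/2$, and $\rho(M,k)\to1$ if $a>1/2$.*

**Proof.** Theorem 1 gives the upper bound on $k_\alpha$ and, since $\rho\le1$, the case $a>1/2$. If $\ln k\le c\sqrt M$ for a small enough $c$, then $H\ge e^{16/\alpha}$ for large $M$, and Theorem 2 gives $\rho(M,k)<\alpha$. If $a<1/2$, then $H=\Omega(M^{1/2-a})$, so Theorem 2 and Proposition 2 match up to a constant. ∎

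For shares close to one, we can also identify the power of the logarithm.

**Theorem 3.** *For every fixed $\alpha\in[0.97,1)$ there are $c,C>0$ such that, for large $M$,*
$$c\sqrt{\frac{M\ln M}{\ln\ln M}}\;\le\;\ln k_\alpha(M)\;\le\;C\sqrt{M\ln M\,\ln\ln M}.$$

**Proof.** See Appendix A.3. ∎

### 3.1 Discussions

**Comparison with the core.** In every core outcome the seller receives at least $W^{M+1}$, since otherwise she and the losing bidders would block it. Under complete information, then, rank $M+1$ is enough for core outcomes, such as those studied by Ausubel and Milgrom (2002). Corollary 1 shows that private information raises the required thickness from linear in $M$ to $\exp(\tilde\Theta(\sqrt M))$.

**The value of a prior.** Theorem 1 uses dominant strategies and no information about the bidders. Theorem 2 allows Bayesian incentives and gives the seller both the bundles and the value distribution. Neither advantage moves the threshold beyond logarithmic factors in the exponent.

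## 4 Distributional robustness

We now adopt the ambiguity model of He, Li and Zhong (2024). All bundle values lie in $[0,\bar v]$. The seller knows only a nonempty set $\mathbb G$ that contains the valuation distribution of a randomly chosen bidder. With $N$ bidders, the possible joint distributions and the worst-case full surplus are
$$\mathbb F_N=\Big\{F:\tfrac1N\textstyle\sum_nF_n\in\mathbb G\Big\},\qquad V_N=\inf_{F\in\mathbb F_N}\mathbb E_F\,W(\mathcal N),$$
where $F_n$ is bidder $n$'s marginal.

Say that a mechanism is *$\epsilon$-extracting at size $N$* if its expected revenue is at least $(1-\epsilon)V_N-\epsilon\bar v$ under every $F\in\mathbb F_N$. The bound of He, Li and Zhong gives this revenue for CASA with the complete menu once $N\ge4^M/\epsilon$.

**Theorem 4.** *Fix $\epsilon\in(0,1)$, and let $\theta$ and the integer $k$ be as in Theorem 1.*

*(a) For every $\mathbb G$ and every $N>k$,*
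$$\inf_{F\in\mathbb F_N}\mathbb E_F\,\mathrm{Rev}_\theta\ge(1-\epsilon)V_{N-k}-\frac{kM\bar v}{N}.$$

*(b) For every $\mathbb G$, TVA is $\epsilon$-extracting at all but at most $4kM/\epsilon$ sizes $N$. For the least admissible $k$, this count is $e^{O(\sqrt M\ln M)}$.*

*(c) There is $c>0$ such that, for large $M$ and some singleton $\mathbb G$, no mechanism is $\epsilon$-extracting at any of $e^{c\sqrt M}$ consecutive sizes. This holds even if the seller may choose a Bayesian mechanism after learning $F$.*

Part (a) is a comparison in the style of Bulow and Klemperer. In a large enough market, $k$ extra bidders are worth almost as much in the worst case as perfect price discrimination.

**Proof.** (a) Take $F\in\mathbb F_N$. Draw a profile from $F$, and let $D$ minimize $W(\mathcal N\setminus D)$ among sets of exactly $k$ bidders. Then $W(\mathcal N\setminus D)\le W^k$.

Form a market of $N-k$ bidders as follows. With probability $1-k/N$, use the bidders outside $D$. With probability $k/N$, use $N-k$ copies of a uniformly random member of $D$. A random bidder of the new market is a copy of each original bidder with probability $1/N$. So the new distribution belongs to $\mathbb F_{N-k}$. Surplus never exceeds $M\bar v$, and hence
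$$V_{N-k}\le\mathbb E_FW^k+kM\bar v/N.$$
Theorem 1 now gives (a).

(b) Deleting a uniformly random bidder maps $\mathbb F_{N+1}$ into $\mathbb F_N$, so $V_N$ is nondecreasing. Since $0\le V_N\le M\bar v$, telescoping gives
$$\sum_{N>k}(V_N-V_{N-k})\le kM\bar v.$$
Thus $V_N-V_{N-k}>\epsilon\bar v/2$ for at most $2kM/\epsilon$ sizes. At most $2kM/\epsilon$ further sizes satisfy $N\le2kM/\epsilon$. At every other size, (a) gives the claim.

(c) Let $K=\lceil e^{c\sqrt M}\rceil$ and use the parameters (4). Choose $c$ small enough that $(1-\epsilon)\mu>32$ for large $M$. Take the partitions of Lemma 4, and let $\bar v=H$.

Let $\mathbb G=\{G\}$, where a bidder drawn from $G$ has a uniformly random partition and an independent $x\sim E_H$. She values a bundle at $x$ if it contains any cell of her partition, and at zero otherwise. Consider any size with $Kr/2\le N\le Kr$.

In any profile, the bidders can be divided into at most $K+N/r\le2K$ groups, each with at most $r$ members who share a partition. Any one group can be served in full. So the surplus is at least $\sum_nx_n/(2K)$, and $V_N\ge N\mu/(2K)\ge r\mu/4$.

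Now create $r$ slots for each partition. Let $F$ assign the bidders to distinct slots uniformly at random, and draw their values independently. Then $F\in\mathbb F_N$. Each partition has at most $r$ bidders, and served bidders occupy disjoint cells of their own partitions. These are the only facts about the bundles used to derive (5), so revenue under $F$ is at most $7r$. But
$$(1-\epsilon)V_N-\epsilon\bar v>8r-H\ge7r. \qquad∎$$

### 4.1 Discussions

**Why the benchmark had to change.** He, Li and Zhong bound the worst-case gap between $R^k_{\mathcal M}$ and the efficient surplus within $\mathcal M$ by $(k-1)|\mathcal M|\bar v/N$. They suggest that the factor $|\mathcal M|$ might be improved. In general it cannot, so a sharper analysis of that bound would not yield Theorem 4.

To see this, extend their example for the factor $k$. Let $\mathcal M$ consist of the $2^{M-1}$ bundles that contain a fixed item. Let $N$ be a multiple of $|\mathcal M|$ with $t=(k-1)|\mathcal M|/N<1$. Under $G$, a bidder values only one bundle, chosen uniformly from $\mathcal M$, and her value is uniform on $[0,1]$. The worst-case surplus is at least $1/2$.

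Now assign $N/|\mathcal M|$ bidders to each bundle, and give $k-1$ of them values uniform on $[1-t,1]$. Let all remaining bidders in the market share one uniform draw from $[0,1-t]$. This distribution lies in $\mathbb F_N$. Only one bundle of $\mathcal M$ can be sold, so $\mathbb E\,R^k_{\mathcal M}=(1-t)/2$. The gap is at least $t/2$, which is half of their bound. Adding the other bundles to the menu changes neither the surplus nor the rank guarantee.

## 5 Concluding remarks

With unrestricted valuations, competition guarantees the seller nearly all of the $k$-th surplus once $k$ reaches $\exp(\tilde\Theta(\sqrt M))$, and no mechanism can lower this threshold beyond logarithmic factors in the exponent. A Vickrey auction with random admission attains it. Three issues remain.

- *Randomization.* TVA excludes most bidders, so it can be far from efficient when a few bidders account for much of the surplus. We do not know whether a deterministic truthful auction has a comparable guarantee.
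- *Computation and scale.* TVA needs the same reports and computation as the Vickrey auction. Our bounds are asymptotic in $M$. In markets of realistic size, Theorem 2 shows that a strong guarantee must rely on further assumptions, such as those in Section 2.4.
- *The exact exponent.* The two bounds in Theorem 3 differ by a factor of order $\ln\ln M$.

## A Omitted Proofs

### A.1 Proof of Proposition 1

Let $\gamma=\epsilon/4$ and $\Lambda=\gamma^{-2}\ln(3M^3/\gamma)$. Write $m_n=W(\{n\})$, and let a maximum over the empty set be zero.

*The auction.* Draw $q$ with $\ln q$ uniform on $[-\Lambda,0]$. Give each bidder an independent uniform label $\xi_n\in[0,1]$, and set
$$P=\{n:\xi_n\le\gamma q\},\qquad A=\{n:\gamma q<\xi_n\le q\},\qquad \pi=\frac{\gamma}{2M^2}\max_{n\in P}m_n .$$
Run the Vickrey auction among $A$ with reserve $\pi$. That is, subtract $\pi$ from every value of a nonempty bundle, run the Vickrey auction, and add $\pi$ to each winner's payment. Only bidders who cannot win affect $\pi$, so the auction is truthful. Each winner pays at least $\pi$.

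The subtraction lowers the efficient surplus of any set of bidders by between $0$ and $M\pi$. So the winners' total value is at least $W(A)-M\pi$, and each winner's payoff is at most $u_n(A)+M\pi$. Therefore
$$\text{revenue}\ge W(A)-U(A)-2M^2\pi. \tag{6}$$

*Four unlikely events.* Let $k\ge\kappa\big((1-\gamma)e^{-\Lambda},\gamma\big)$. For fixed $\epsilon$ this bound is $e^{O(\sqrt M\ln M)}$. Put $\omega=W^k$ and assume $\omega>0$. Call bidder $n$ a *giant* if $m_n\ge2M^2\omega/\gamma$. For any set $B$ of bidders, let $B^\circ$ be $B$ without its giants. Each of the following events has probability at most $\gamma$.

1. *$W(A)<\omega$.* Given $q$, the set $A$ is distributed as $A_{(1-\gamma)q}$. Apply Lemma 2(b) with $D=\emptyset$.

2. *$\max_{P}m_n>\max_Am_n$.* Condition on $A\cup P$, and fix a member with the largest $m_n$. She lies in $P$ with probability $\gamma$.

3. *$A$ contains a giant and $P$ does not.* The smallest label $\xi$ of a giant must then satisfy $\xi\le q<\xi/\gamma$. Given the labels, this has probability at most $\ln(1/\gamma)/\Lambda\le\gamma$.

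4. *$U(A^\circ)>\gamma(\omega+W(A^\circ))$.* Let $g(p)=\mathbb E\ln(\omega+W(A_p^\circ))$. By (3) and the inequality $-\ln(1-x)\ge x$,
$$pg'(p)\ge\mathbb E\,\frac{U(A^\circ_p)}{\omega+W(A^\circ_p)} .$$
Average over $p=(1-\gamma)q$. Since $g$ is nondecreasing and $W(\mathcal N^\circ)\le2M^3\omega/\gamma$,
$$\mathbb E\,\frac{U(A^\circ)}{\omega+W(A^\circ)}\le\frac{g(1)-g(0)}{\Lambda}\le\frac{\ln(1+2M^3/\gamma)}{\Lambda}\le\gamma^2 .$$
Markov's inequality gives the claim.

With probability at least $1-\epsilon$, none of these events occurs. Suppose so.

If $P$ contains a giant, then $\pi\ge\omega$. Some bidder in $A$ has $m_n\ge\max_Pm_n>\pi$, so there is a winner, and she pays at least $\omega$.

Otherwise $A=A^\circ$ and $U(A)\le2\gamma W(A)$. Also $2M^2\pi\le\gamma\max_Am_n\le\gamma W(A)$. By (6), revenue is at least $(1-3\gamma)W(A)\ge(1-\epsilon)\omega$. ∎

### A.2 Proof of Proposition 2

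Write $W=W(\mathcal N)$, $W_{-n}=W(\mathcal N\setminus\{n\})$, $u_n=W-W_{-n}$ and $U=\sum_nu_n$. Let $\Lambda=\ln2M>1$, and assume $W^2>0$.

With probability $1/2$, run the Vickrey auction. Otherwise draw $\beta$ with density $1/(\Lambda\beta)$ on $[1/(2M),1]$, and compute the Vickrey outcome. A winner $n$ with $u_n\ge\beta W_{-n}$ keeps her bundle and pays an extra fee $\beta W_{-n}$. Everyone else receives nothing and pays nothing. A bidder's fee does not depend on her report. Truthful reporting gives her $\max\{0,u_n-\beta W_{-n}\}$, and no report gives more.

In the second branch, winner $n$'s expected fee is
$$\frac1\Lambda\Big(\min\{u_n,W_{-n}\}-\frac{W_{-n}}{2M}\Big)^+ .$$
If $u_n\ge W_{-n}$ for some $n$, then she is a winner and her expected fee is at least $W^2/(2\Lambda)$, which suffices. Otherwise, losers have $u_n=0$, so the expected fees total at least $(U-W/2)/\Lambda$. Since $W-U\ge0$, expected revenue is at least
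$$\frac{W-U}{2}+\frac{U-W/2}{2\Lambda}\ge\frac{W}{4\Lambda}\ge\frac{W^2}{4\Lambda}. \qquad∎$$

### A.3 Proof of Theorem 3

**Upper bound.** Let $\eta=(1-\alpha)/2$ and $\theta=\eta/(8\ln2M)$. Run the auction of Proposition 2 with probability $\eta$, and TVA with parameter $\theta$ otherwise.

Choose $n$ with $W(\mathcal N\setminus\{n\})=W^2$. Then
$$f(1)\le W(\{n\})+W^2,\qquad f(\theta)\ge\theta W(\{n\})+(1-\theta)\,\mathbb E\,W(A_\theta\setminus\{n\}).$$
By (1),
$$\mathrm{Rev}_\theta\ge\mathbb E\,W(A_\theta\setminus\{n\})-2\theta W^2 .$$
The first branch contributes at least $\eta W^2/(4\ln2M)=2\theta W^2$, which covers the last term. By Lemma 2(b), total expected revenue is at least $(1-\eta)^2W^k\ge\alpha W^k$ for $k\ge\kappa(\theta,\eta)$. Finally, $\ln\kappa(\theta,\eta)=O(\sqrt{M\ln M\ln\ln M})$.

**Lower bound.** We first recall a version of the construction of Fischer et al. (2002).

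*Step 1: induced matchings.* Let $d$ be the largest integer with $(2d)^d\le\sqrt M$, so $d=\Theta(\ln M/\ln\ln M)$. By Hoeffding's inequality, two random vectors in $\{-1,1\}^d$ have $|\langle a,a'\rangle|>d/2$ with probability at most $2e^{-d/8}$. A union bound gives a set $Z\subseteq\{-1,1\}^d$ of size $\lfloor e^{d/16}\rfloor$ with $|\langle a,a'\rangle|\le d/2$ for all distinct $a,a'\in Z$.

Take a left copy and a right copy of $Q=\{1,\dots,2d\}^d$. For $a\in Z$, at least $(2d-1)^d\ge|Q|/2$ points $y\in Q$ have $y+a\in Q$. For at least a quarter of these points, $\langle y,a\rangle$ modulo $2d$ lies in a common half-open arc $I_a$ of length $d/2$. Choose exactly $|Q|/8$ such points. Let *matching $a$* join each chosen left point $y$ to the right point $y+a$.

No edge of a matching $a'\ne a$ has both endpoints covered by matching $a$. If $(y,y+a')$ were such an edge, then $\langle y,a\rangle\in I_a$ and $\langle y+a',a\rangle\in I_a+d$ modulo $2d$. This would put $\langle a',a\rangle$ in $(d/2,3d/2)$ modulo $2d$, contradicting the choice of $Z$.

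Now take $\lceil\sqrt{Md}/|Q|\rceil$ disjoint copies of this graph, and merge the matchings that have the same index. Call the result a *layer*. For an integer $r=\Theta(\sqrt{Md})$, a layer has $16r$ vertices and $|Z|$ matchings of $r$ edges each, with the same property.

*Step 2: the market.* Let $s=\lfloor(M-1)/(16r)\rfloor=\Theta(\sqrt{M/d})$. Identify the items with the vertices of $s$ layers, together with at least one spare item. Let $k$ be any positive integer with
$$\ln k\le\min\{s\ln|Z|,\;r/200\}=\Theta(\sqrt{Md}).$$
Choose $k$ distinct words $\sigma\in Z^s$. Each word has a team of $r+1$ single-minded bidders.

- For $j=1,\dots,r$, the $j$-th *small* bidder needs both endpoints of the $j$-th edge of matching $\sigma_i$ in every layer $i$. Small bidders' values are independent draws from $E_2$.
- The *large* bidder needs all items that her team's small bidders do not need. Her value is $16r$ and is publicly known.

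Any two large bidders conflict over a spare item. A large bidder also conflicts with every small bidder of another team. Indeed, in a layer where their words differ, the small bidder's edge has an endpoint outside the large bidder's matching.

*Step 3: revenue and surplus.* Let $X_\sigma$ be the number of high small bidders in team $\sigma$. It is binomial with parameters $r$ and $1/2$. By Lemma 3 for the small bidders and individual rationality for the large ones, the expected revenue of any Bayesian mechanism is at most the expectation of
$$16r\cdot\mathbf 1\{\text{a large bidder is served}\}+2\cdot\#\{\text{high small bidders served}\}.$$
If the large bidder of $\sigma$ is served, this is at most $16r+2X_\sigma$. If no large bidder is served, it is at most $16r$, because a layer has room for only $8r$ small bidders.

Hoeffding's lemma implies that the expected maximum of $k$ centered sums, each of $r$ independent variables with ranges of length one, is at most $\sqrt{(r/2)\ln k}\le r/20$. So expected revenue is at most
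$$16r+2(r/2+r/20)=17.1\,r .$$
Some team remains intact after any $k-1$ removals. The same maximal inequality, applied to the teams' total values, gives
$$\mathbb E\,W^k\ge16r+(1+\ln2)r-r/20>17.64\,r .$$
Since $17.1/17.64<0.97$, we have $\rho(M,k)<0.97$ for every such $k$. Hence
$$\ln k_\alpha(M)=\Omega(\sqrt{Md})=\Omega\big(\sqrt{M\ln M/\ln\ln M}\big). \qquad∎$$
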